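\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hf}{\widehat{HF}}
\newcommand{\hfk}{\widehat{HFK}}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\HFT}{HFT}

\title{Conway spheres and knots with almost $L$-space surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that $p/q$-surgery on a knot with an essential Conway sphere has Heegaard Floer homology of rank at least $|p|+4q$, and that the constant $4$ is optimal. Thus almost $L$-space knots have no essential Conway spheres, which answers a question of Binns. We then classify the pretzel knots, and more generally the prime arborescent knots, with an $L$-space or almost $L$-space surgery.
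\end{abstract}
\maketitle

\section{Introduction}

The Heegaard Floer homology $\hf(Y)$ of a rational homology sphere, taken over $\F=\Z/2$, has dimension at least $|H_1(Y)|$, and the difference is even. When the difference is zero, $Y$ is an \emph{$L$-space}. When it is two, Baldwin and Sivek \cite{BS} call $Y$ an \emph{almost $L$-space}. A knot in $S^3$ is an \emph{(almost) $L$-space knot} if its large positive integer surgeries are (almost) $L$-spaces.

Lidman and Moore \cite{LM} determined which pretzel knots have $L$-space surgeries, and conjectured that such surgeries never occur on a knot with an essential Conway sphere. Baker and Moore \cite{BM} extended the classification to Montesinos knots. The conjecture was proved by Lidman, Moore and Zibrowius \cite{LMZ}. Binns \cite{Bin} then asked whether an almost $L$-space knot can have an essential Conway sphere.

Our aim is to find the exact amount by which a Conway sphere forces the Floer homology of a surgery to grow. Slopes are written $p/q$ with $p\neq0$ and $q>0$.

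\begin{theorem}\label{thm:main}
If $K\subset S^3$ has an essential Conway sphere, then for every slope $p/q$,
\[
\dim\hf(S^3_{p/q}(K))\geq |p|+4q .
\]
There is a knot with an essential Conway sphere for which equality holds at all sufficiently large slopes.
\end{theorem}

The result of \cite{LMZ} is equivalent to this inequality with $2$ in place of $4$. The improvement lets us carry the classification of \cite{LM,BM} to the next possible rank. We write $(n_1,\dots,n_r)$ for a pretzel knot and $T(a,b)$ for a torus knot.

\begin{theorem}\label{thm:arb}
A prime arborescent knot has a non-trivial surgery which is an $L$-space or an almost $L$-space if and only if, up to mirroring, it is $T(2,2n+1)$, or $(-2,3,q)$ for odd $q\geq1$, or one of
\[
4_1=(1,1,2),\qquad 5_2=(1,1,3),\qquad 10_{139}=(-1,3,3,4),\qquad 12n_{725}=(-2,5,5).
\]
\end{theorem}

The two infinite families are the $L$-space knots of \cite{LM}. The other four knots are known to be almost $L$-space knots up to mirroring \cite{BS,Bin}. What we prove is that the list is complete.

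\begin{corollary}
The double branched cover of a hyperbolic almost $L$-space knot is hyperbolic, unless the knot is $4_1$, $5_2$, $10_{139}$ or $12n_{725}$ up to mirroring.
\end{corollary}
\begin{proof}
A hyperbolic knot with no essential Conway sphere and a non-hyperbolic double branched cover is a Montesinos knot; see \cite[Section 1]{LMZ}. Apply Theorems~\ref{thm:main} and~\ref{thm:arb}. The hyperbolic knots $(-2,3,q)$ have genus greater than one, so neither they nor their mirrors are almost $L$-space knots.
\end{proof}

\begin{remark}
We use Zibrowius's multicurve invariant of tangles \cite{Z1,Z2} and Binns's description of the knot Floer complexes of almost $L$-space knots. The strategy comes from \cite{LMZ}: replacing a tangle by a rational one exhibits the Floer homology of a smaller knot inside $\hfk(K)$, and such a subspace must be convex. Convexity fails for almost $L$-space knots. We replace it by Lemma~\ref{lem:isolated}, which adapts the proof of \cite[Lemma 2.7]{LMZ}. We combine this with the exact Alexander gradings of all the pairings, and with a comparison of different rational closures of one tangle.
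\end{remark}

Theorem~\ref{thm:main} is sharp for spheres meeting the knot in four points. We do not obtain any result for spheres meeting it in more points. In particular, the following conjecture, known for $n=1$ \cite{Krc} and $n=2$ \cite{LMZ}, is not settled here.

\begin{conjecture}[Baker--Moore \cite{BM}]
An $L$-space knot has no essential $n$-string tangle decomposition for any $n$.
\end{conjecture}

\section{Background}

\subsection{Almost $L$-space knots}
There are integers $\hat\nu(K)$ and $\hat r_0(K)$ with
\[
\dim\hf(S^3_{p/q}(K))=|p-q\hat\nu(K)|+q\,\hat r_0(K),
\]
and $\df(K)=\hat r_0(K)-|\hat\nu(K)|$ is even and non-negative \cite{Han,BS}. So the dimension is at least $|p|+q\df(K)$, with equality for all large slopes of one sign. If $\df(K)=0$, then $K$ or its mirror is an $L$-space knot. If $\df(K)=2$, then $K$ or its mirror is an almost $L$-space knot. Almost $L$-space knots of genus one are trefoils, $4_1$ or $5_2$, which have no essential Conway spheres. Those of higher genus are fibered and strongly quasipositive \cite{BS}. By \cite{LMZ}, the inequality in Theorem~\ref{thm:main} therefore reduces to the following.

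\begin{theorem}\label{thm:almost}
An almost $L$-space knot of genus at least two has no essential Conway sphere.
\end{theorem}

We record a homogeneous basis of $\hfk$ as a multiset of points
\[
(x,y)=(M,\,2A-M),
\]
called \emph{generators}. The \emph{height} of a generator is $A=(x+y)/2$, and $\delta=(y-x)/2$. The symmetry of $\hfk$ is the reflection $(x,y)\mapsto(-y,-x)$. A \emph{knot set} is a translate of $\hfk$ of a knot in $S^3$, and its \emph{center} is the height about which it is symmetric.

Write $v<w$ if both coordinates of $v$ are smaller than those of $w$. A \emph{chain} is a totally ordered set of generators. Two generators are \emph{linked} if they are comparable and one of their coordinates differs by exactly one. Generators joined by a vertical or horizontal arrow in the knot Floer complex are linked. Put $e_j=(j,j)$, and call $\{e_{-1},e_0,e_0,e_1\}$ a \emph{box}. A \emph{segment} of length $l$ is a translate of $\{e_1,\dots,e_l\}$.

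\begin{proposition}[Binns \cite{Bin}]\label{prop:binns}
Let $K$ be an almost $L$-space knot of genus at least two. Up to a shift in $\delta$ and interchanging $x$ and $y$, the set $H=\hfk(K)$ consists of a chain $z_1<\dots<z_k$ of generators of positive height, their reflections, and one of the following, where $b\geq1$ is the height of $z_1$.
\begin{itemize}
\item[] \textbf{Type A:} a box and one more copy of $e_0$. Here $z_1=(1,2b-1)$.
\item[] \textbf{Type B:} $e_{-1},e_0,e_1$. Here $z_1=(0,2b)$.
\end{itemize}
\end{proposition}
\begin{proof}
This restates \cite[Theorem 1.3]{Bin}, by which $CFK^\infty(K)$ is a staircase plus a box, or an almost staircase. In the first case $\hfk(K,0)$ lies in one Maslov grading \cite[Section 3]{Bin}, which gives Type A. An almost staircase has generators $e_{-1},e_0,e_1$ and two staircases attached to them. The upper one begins with a vertical or horizontal arrow at $e_{-1}$, of some length $b+1$. This gives Type B if $b\geq1$ and Type A if $b=0$.
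\end{proof}

Removing a box in Type A, or $e_{-1},e_0,e_1$ in Type B, leaves a chain, which we call $C$. Let $r(j)$ be the number of generators of $H$ of height $j$, and call a generator \emph{outer} if $|A|\geq2$. The following facts are immediate from the proposition.
\begin{itemize}
\item[(F1)] $r(0)\leq3$, $r(\pm1)\leq2$, and $r(j)\leq1$ for $|j|\geq2$. So $H$ does not contain four disjoint \emph{doubles}, that is, pairs of generators of equal height.
\item[(F2)] Every generator of height $0$ is $e_0$. If $r(0)>1$, then $H$ has Type A.
\item[(F3)] If $e_2\in H$, then $H$ has Type A and $z_1=e_1$.
\item[(F4)] If $z_1=e_1$, then generators of different heights are comparable.
\end{itemize}

\subsection{Constraints on knot sets}
Both lemmas below are unaffected by interchanging $x$ and $y$. The first is \cite[Theorem 1.1]{BV}, whose proof produces an arrow of length one, together with the detection of fibered knots \cite{Ghi,Ni}.

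\begin{lemma}[Baldwin--Vela-Vick]\label{lem:bv}
If a knot set with more than one generator has a unique generator $w$ of maximal height, then it contains $w-(1,1)$.
\end{lemma}

\begin{lemma}\label{lem:isolated}
Let $J$ be a knot set, and let $X\subset J$ be a non-empty chain whose heights are all above, or all below, the center. Then some generator of $X$ is linked to a generator of $J\smallsetminus X$.
\end{lemma}
\begin{proof}
Suppose not, and take a reduced knot Floer complex over $\F[U,V]$ with basis $J$. Then $X$ spans a summand of both the vertical and the horizontal complex. Each of these complexes has homology $\F$, generated at heights $\tau$ and $-\tau$ from the center respectively. So at most one of the two summands has non-zero homology. The two homologies have dimension congruent to $|X|$ modulo $2$, so both vanish.

Let $w>w'$ be the top two elements of $X$. Acyclicity forces a vertical arrow from $w$ to $w'$ and a horizontal arrow from $w'$ to $w$. Hence $w'=w-(1,1)$, and both arrows have length one. They contribute $UVw$ to $\partial^2w$. Any other contribution passes through another generator at $w\pm(1,1)$. Such a generator is linked to $w$, so it lies in $X$, which is impossible. Thus $\partial^2\neq0$.
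\end{proof}

If $v<z<w$, then $v$ and $w$ are not linked. This gives two forms of convexity.

\begin{corollary}\label{cor:convex}
\begin{enumerate}
\item A knot set contained in a chain is an interval of that chain.
\item Suppose $z_1=e_1$, and let $J\subset H$ be a knot set with center $0$. If $z\in H$ has height at least $2$ and $J$ has a generator above $z$, then $z\in J$.
\end{enumerate}
\end{corollary}

\subsection{Multicurves}\label{sec:curves}
Let $K=T_1\cup T_2$ along a Conway sphere. The orientation of $K$ makes two punctures positive and two negative. We draw curves in the cover $\R^2\smallsetminus\Z^2$ of the punctured sphere, whose deck group is generated by $2\Z^2$ and $-1$.

Slopes fall into three classes modulo $2$. One class consists of the \emph{coherent} slopes, whose arcs join punctures of the same sign. The distance between two slopes is even exactly when they are in the same class. Slopes at distance one are \emph{adjacent}.

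\begin{observation}\label{obs:farey}
Let $u\neq v$ be slopes in the same class. Two distinct slopes $w,w'$ that are both adjacent to $u$ and $v$ lie in different classes.
\end{observation}
\begin{proof}
Take $w=\infty$, so that $u$ and $v$ are integers with $|u-v|\geq2$. If $w'=p/q$, then $q|u-v|=2$. So $q=1$, and $w'$ is adjacent to $w$.
\end{proof}

Let $\Gamma_1$ be the mirror of $\HFT(T_1)$, and let $\Gamma_2=\HFT(T_2)$. We use the following results; see also the reviews in \cite{LMZ,KWZ}.

\emph{Components} \cite{Z2}. Every component is rational or special. A \emph{rational} component lifts to straight lines, and its underlying curve is the invariant of a rational tangle. A \emph{special} component of \emph{length} $n\geq1$ runs along one of the two arcs of its slope. It lifts to curves that follow a line of punctures, passing alternately above $2n$ and below $2n$ of them. Only rational components can carry non-trivial local systems. A rational component will never be paired with a homotopic curve, so we replace a local system of dimension $d$ by $d$ copies of the curve.

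\emph{Connectivity} \cite[Lemma 3.11]{KWZ}. The rational components of $\Gamma_i$ have the connectivity of $T_i$. So those of $\Gamma_1$ lie in one incoherent class and those of $\Gamma_2$ lie in the other.

\emph{Gluing} \cite{Z1}. The Lagrangian Floer homology $HF(\Gamma_1,\Gamma_2)$ is $\hfk(K)$ tensored with a two-dimensional space supported in one $\delta$-grading and at heights $\pm\frac12$.

\emph{Detection} \cite{LMZ}. If the sphere is essential, then each $\Gamma_i$ has a special component or two rational components of different slopes. The converse also holds.

\emph{Gradings} \cite{Z1,KWZ}. The Alexander grading counts punctures with their signs, and can be described as follows. Choose coordinates in which each vertical unit interval joins punctures of opposite signs. A component of $\Gamma_1$ carries a function $\phi$, constant away from these intervals, which jumps by the sign of the lower endpoint when the curve crosses an interval from left to right. A component of $\Gamma_2$ carries a function $\phi'$ with the opposite jumps. An intersection point has height $\phi+\phi'$. Each component also carries a real lift $\theta$ or $\theta'$ of its tangent angle, in units of $\pi$. Up to an overall sign and shift, an intersection point has
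\begin{equation}\label{eq:delta}
\delta=\lfloor\theta'-\theta\rfloor .
\end{equation}

\emph{Conjugation} \cite{Z2}. Two of the classes of translations in $\Z^2/2\Z^2$ exchange the signs of the punctures. They preserve a rational curve $L$ up to isotopy, and reflect its grading function about a number $a(L)$. For any slope, at least one of them also exchanges the two arcs of that slope. Applying such a translation and replacing $\phi$ by $2c-\phi$ defines \emph{conjugation about $c$}. It preserves slope, length and $\delta$-grading. By \cite[Theorem 0.9]{Z2} and naturality under the mapping class group, for each slope $\sigma$ there is a number $c_\sigma$ such that conjugation about $c_\sigma$ permutes the components of $\Gamma_i$ of slope $\sigma$. Lemma~\ref{lem:conj} shows that $c_\sigma$ is independent of $\sigma$.

\subsection{Blocks}
For components $\gamma\subset\Gamma_1$ and $\gamma'\subset\Gamma_2$, we will see that the Poincar\'e polynomial of $HF(\gamma,\gamma')$ is $1+t$ times a non-negative polynomial in each $\delta$-grading. We call the multiset described by the quotient the \emph{block} $W(\gamma,\gamma')$. Then $\hfk(K)$ is the disjoint union of the blocks.

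Let $[l]=1+t+\dots+t^{l-1}$, and let $\doteq$ denote equality up to a power of $t$. For a special curve $s$ of length $n$, put $P_s=[2n]$ if its slope is coherent and $P_s=n(1+t)$ otherwise. Let $c(s)$ be the midpoint of the range of its grading function. Let $\epsilon(s)=\pm1$ be the sign of the punctures on its arc in the coherent case, and let $\epsilon(s)=0$ otherwise.

\begin{lemma}\label{lem:blocks}
Let $L,s\subset\Gamma_1$ and $L',s'\subset\Gamma_2$, with $L,L'$ rational and $s,s'$ special. Let $D$ be the distance between the slopes being paired. If $D>0$, the block lies in one $\delta$-grading. Moreover, the following hold, as do their analogues with $\Gamma_1$ and $\Gamma_2$ exchanged.
\begin{enumerate}
\item $W(L,L')$ is $\hfk$ of a two-bridge knot of determinant $D$, with center $a(L)+a(L')$. Its ranks increase strictly from the ends towards the center until they become constant. It is a segment if $L$ and $L'$ are adjacent to a common coherent slope.
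\item $W(s,L')\doteq P_sR$, where $R$ has non-negative coefficients with sum $D$ and has no gaps.
\item Make the slope of $s$, or of $s'$, horizontal, and suppose that $D=1$. Write the direction of a rational curve adjacent to this slope as $(k,1)$. Then $W(s,L')$ and $W(L,s')$ are centered, respectively, at
\[
c(s)+a(L')+\tfrac12\epsilon(s)k(L')\qquad\text{and}\qquad c(s')+a(L)-\tfrac12\epsilon(s')k(L).
\]
\item If $s$ and $s'$ have different slopes, then $W(s,s')$ contains a double.
\item If $s$ and $s'$ lie along the same arc and have lengths $n\geq n'$, then $W(s,s')$ consists of two pieces. Each lies in one $\delta$-grading and is $\doteq P_{s'}$. They are centered at $c(s)+c(s')\pm n$ in the coherent case, and both at $c(s)+c(s')$ otherwise. For different arcs of the same slope the block is empty.
\end{enumerate}
\end{lemma}
\begin{proof}
Draw each special curve close to its line. Lifts of curves of different slopes then meet exactly once, so there are no bigons, and $\delta$ is constant by \eqref{eq:delta}. Part (1) is the gluing theorem for two rational tangles, together with \cite{OS:alt} and Hartley's theorem \cite{Har}. In the last case of (1) the knot is a closed two-braid.

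Make $s$ horizontal, and call the unit intervals of its row \emph{gaps}. In one period $s$ passes $4n$ gaps. In the coherent case $\phi$ changes by $\epsilon$ at each puncture that $s$ passes above, and by $-\epsilon$ at each that it passes below. So $\phi$ takes the values $c\pm n$ at the two gaps where $s$ crosses the row, and each intermediate value twice. In the incoherent case the jumps alternate. Then $\phi$ equals $c$ at $2n$ gaps, including those two, and equals each of $c\pm1$ at $n$ gaps. In both cases these values have generating function $\doteq(1+t)P_s$. All gaps of the row are identified in the sphere, so these are also the values on the lifts of $s$ that pass any one gap.

The curve $L'$ crosses the arc of $s$ in $D$ points. Let $R$ record the values of $\phi'$ there. Then $HF(s,L')\doteq(1+t)P_sR$. In the coherent case, $L'$ passes through two horizontal strips between successive crossings. Their jumps have opposite signs, and the numbers of jumps differ by at most one, so $R$ has no gaps. In the incoherent case we may compute with the two arcs of the slope of $s$ in place of the vertical intervals. The curve $L'$ crosses them alternately, so $\phi'$ is a closed walk with steps $\pm1$ taken alternately at the two arcs. Each step $\{j,j+1\}$ in its range is taken in both directions, hence at both arcs. This proves (2).

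For (3), a curve of direction $(k,1)$ makes $|k|$ jumps between consecutive rows. In the coherent case they all have the same sign, so $\phi'=a(L')+\epsilon k/2$ on rows of sign $\epsilon$. In the incoherent case they alternate and $k$ is even, so $\phi'=a(L')$ on all rows.

For (4), the two arcs meet. An interior intersection contributes $(1+t)^2P_sP_{s'}$ to $HF(s,s')$, up to a power of $t$. At a common endpoint, the turns of $s$ about the puncture are counted by $P_s$, since each turn joins two gap values differing by one. The same holds for $s'$. Two turns meet in two points whose heights differ by one, so the contribution is $(1+t)P_sP_{s'}$. In all cases the block contains a shift of $(1+t)^2$.

For (5), draw $s$ farther from the row than $s'$. Then $s$ meets each lift of $s'$ once every time it crosses the row, and nowhere else. The region between two consecutive intersections contains a puncture, unless $n=n'$ and the lifts are isotopic. In that case the two bigons cancel, as usual. The two crossings of the row give the two pieces, and $\delta$ is constant on each by \eqref{eq:delta}.
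\end{proof}

\begin{lemma}\label{lem:conj}
The numbers $c_\sigma$ are the same for all slopes $\sigma$ occurring in $\Gamma_i$.
\end{lemma}
\begin{proof}
Assume that at least two slopes occur in $\Gamma_1$. Pair $\Gamma_1$ with a rational curve of slope $\rho$ that closes $T_1$ to a knot, normalized so that $a=0$. The components of slope $\sigma$ contribute $N_\sigma|\det(\sigma,\rho)|$ generators, of mean height $c_\sigma$, where $N_\sigma>0$ is independent of $\rho$. So the center of this knot set is
\[
\frac{\sum_\sigma N_\sigma c_\sigma|\det(\sigma,\rho)|}{\sum_\sigma N_\sigma|\det(\sigma,\rho)|}.
\]
This function of $\rho$ is continuous on $\R P^1$. On a dense set it takes values in a fixed coset of $\frac12\Z$, so it is a constant $c$. Then $\sum N_\sigma(c_\sigma-c)|\det(\sigma,\rho)|$ vanishes identically. Only the term of slope $\sigma$ can fail to be differentiable at $\rho=\sigma$, so $c_\sigma=c$.
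\end{proof}

We normalize so that all $c_\sigma=0$, and write $\bar\gamma$ for the conjugate of $\gamma$. Then $W(\bar\gamma,\bar\gamma')$ is the reflection of $W(\gamma,\gamma')$, except perhaps for special curves of different slopes. Since $\dim\hfk(K)$ is odd, each $\Gamma_i$ has an odd number of rational components. Hence it has a \emph{central} one, meaning one with $a=0$.

The \emph{row} of a rational component $L'\subset\Gamma_2$ is the union of the blocks $W(\gamma,L')$. It is a knot set with center $a(L')$, since it computes $\hfk$ of a rational closure of $T_1$. The \emph{column} of a rational component of $\Gamma_1$ is defined in the same way. A row and a column meet in exactly one block.

In Sections~\ref{sec:special}--\ref{sec:long} we suppose that $K$ is a counterexample to Theorem~\ref{thm:almost}. All statements there have symmetric versions with $\Gamma_1$ and $\Gamma_2$ exchanged.

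\section{Special components}\label{sec:special}

\begin{lemma}\label{lem:special}
\begin{enumerate}
\item If both multicurves have special components, then all of these have the same slope, and it is coherent.
\item Each special component of $\Gamma_1$ is adjacent to each rational component of $\Gamma_2$, and their block is a segment of even length.
\item All coherent special components of $\Gamma_1$ have the same slope.
\end{enumerate}
\end{lemma}
\begin{proof}
If $s$ and $s'$ have different slopes, the four blocks formed from $s,\bar s$ and $s',\bar s'$ each contain a double. If they lie along the same incoherent arc, $W(s,s')$ and $W(\bar s,\bar s')$ each contain two disjoint doubles. Both contradict (F1), so (1) holds. In particular conjugation reflects all blocks, and our heights agree with the Alexander grading of $H$.

For the same reason, no block $W(s,L')$ contains two disjoint doubles. By Lemma~\ref{lem:blocks}(2), a non-empty such block is therefore a segment with $D=1$, or is $\doteq1+2t+t^2$ with $D=2$. This proves (2), unless the slope $\sigma$ of $s$ is in the class of the rational components of $\Gamma_2$.

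Suppose that it is. By (1) and detection, $\Gamma_2$ has a rational component $L'$ of slope different from $\sigma$. The double in $W(s,L')$ is not at height $0$, since its reflection would give $r(0)\geq4$. By (F1) and (F2), the block or its reflection is $\{e_0,e_1,e_1,e_2\}$. So $z_1=e_1$. By (F1) there is only one such $L'$, so it is central, and $\Gamma_2$ has another rational component $L''$.

Let $L\subset\Gamma_1$ be central. The blocks $W(s,L')$, $W(\bar s,L')$ and $W(L,L')$ exhaust the heights $-2,\dots,2$. The column of $L$ contains $W(L,L'')$ and its reflection, so it has a generator above $e_2$. It does not contain $e_2$, contradicting Corollary~\ref{cor:convex}(2).

Part (3) follows from (1) if $\Gamma_2$ has a special component. Otherwise it follows from (2), detection and Observation~\ref{obs:farey}.
\end{proof}

Fix central components $L_i\subset\Gamma_i$. Let $W_0=W(L_1,L_2)$, let $J_1$ be the row of $L_2$, and let $J_2$ be the column of $L_1$.

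Suppose that $L_1$ and $L_2$ are adjacent to a coherent slope $\sigma$, which we make horizontal. Reflecting the plane in a horizontal line halfway between two rows preserves the rule for jumps, and negates $k$ and $\epsilon$. So we may assume that
\[
m=k(L_2)-k(L_1)>0 .
\]
Then $W_0$ is a segment of length $m$. Call a special component of slope $\sigma$ \emph{upper} if $\epsilon=1$; exactly one member of each conjugate pair is upper. Let $\kappa(s)$ and $\kappa(s')$ be the centers of $W(s,L_2)$ and $W(L_1,s')$. By Lemma~\ref{lem:blocks}, if $s$ and $s'$ are upper, then $W(s,s')$ consists of two segments of length $2\min(n,n')$, centered at
\begin{equation}\label{eq:pieces}
\kappa(s)+\kappa(s')-\frac m2\pm\max(n,n').
\end{equation}

We will also change the closure. Suppose that $\Gamma_1$ consists of $L_1$ and special components of slope $\sigma$, and that $m\geq3$. Replace $L_2$ by the rational curve with $k$ smaller by two. The slope crosses neither $\sigma$ nor that of $L_1$, so by \eqref{eq:delta} the relative $\delta$-gradings of the blocks do not change. Lemma~\ref{lem:blocks} then gives the following.

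\begin{observation}\label{obs:twist}
In this situation we obtain a new knot set from $J_1$ by deleting the two end generators of $W_0$ and translating each block $W(s,L_2)$ by $-\epsilon(s)(1,1)$.
\end{observation}

\begin{lemma}\label{lem:upper}
If in addition $J_1$ is a chain, then $\kappa(s)>0$ for some upper $s\subset\Gamma_1$.
\end{lemma}
\begin{proof}
The generators of $J_1$ above $W_0$ form a non-empty chain $X$. If none of them comes from an upper component, Observation~\ref{obs:twist} moves all of $X$ up by $(1,1)$ and moves its reflection down. Then $X$ is linked to nothing else, contradicting Lemma~\ref{lem:isolated}.
\end{proof}

\section{Short components}\label{sec:short}

Call a component $\gamma'\neq L_2$ of $\Gamma_2$ \emph{short} if $W(L_1,\gamma')$ has no outer generator. Define short components of $\Gamma_1$ in the same way. A short component is special, or central, or rational with $a=\pm1$. We rule out these three cases after a preliminary lemma.

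\begin{lemma}\label{lem:box}
Suppose that two blocks of $J_2$ other than $W_0$ together form a box. Then all remaining blocks lie in $C$, the row $J_1$ is an interval of $C$, and $L_1$ is the only rational component of $\Gamma_1$.
\end{lemma}
\begin{proof}
By (F2), $H$ has Type A, and the first two claims follow from Corollary~\ref{cor:convex}(1). Suppose that $L\neq L_1$ is rational. The column $J_2$ exhausts height $0$, so we may assume $a(L)>0$. The column of $L$ is an interval of $C$. It is symmetric about $W(L,L_2)$, and it is strictly larger than this block by detection and Lemma~\ref{lem:special}(2). So it contains the generator of $C$ just below $W(L,L_2)$. That generator also lies in the interval $J_1$, which is impossible.
\end{proof}

\subsection{Special components}

\begin{lemma}\label{lem:shortspecial}
No special component is short.
\end{lemma}
\begin{proof}
Let $s'\subset\Gamma_2$ be short. Its block with $L_1$ is a segment of length two, so $n'=1$, $\kappa(s')=\pm\frac12$, and $W(L_1,s')\cup W(L_1,\bar s')$ is a box. By Lemma~\ref{lem:box} and detection, $\Gamma_1$ consists of $L_1$ and at least one pair of special components. By Lemma~\ref{lem:special} we are in the setting of \eqref{eq:pieces}, and we may take $s'$ to be upper.

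Choose an upper $s\subset\Gamma_1$, of length $n$, and put $\kappa=\kappa(s)$. By Lemma~\ref{lem:upper} we may assume that $\kappa>0$ or $m=1$. Since $J_1$ is a chain, $|\kappa|\geq m/2+n$. If $\kappa>0$, the lower piece of $W(s,s')$ is centered in $[-\frac12,\kappa]$. If $\kappa<0$ and $m=1$, the higher piece is centered in $[\kappa,0]$. Either way, a generator of $C\smallsetminus J_1$ lies within the range of heights of the interval $J_1$, a contradiction.
\end{proof}

\subsection{Central components}

\begin{lemma}\label{lem:central}
Each $\Gamma_i$ has only one central component.
\end{lemma}
\begin{proof}
Otherwise $\Gamma_2$, say, has three, and their blocks with $L_1$ exhaust height $0$. Another rational component $L\subset\Gamma_1$ would give three more generators of height $a(L)$, contradicting (F1). So the other components of $\Gamma_1$ are special, and there is at least one.

Let $s$ be any of them. Its blocks with the three central components are segments of the same even length which avoid height $0$. If two had centers within one of each other, they would overlap at an outer height. By Lemma~\ref{lem:blocks}(3), $s$ is therefore coherent, and the three numbers $k$ differ pairwise by at least $4$.

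Let $D_1$ be the distance from $L_1$ to the slope of $s$. The three blocks with $L_1$ have ranks $|m_1|,|m_2|,|m_3|$, where the signed intersection numbers $m_j$ are odd and differ pairwise by at least $4D_1$. So at most one of these blocks is a single generator, and two of them reach height $1$. By (F1), the third is a single generator, and one of the other two has rank $3$. Hence $D_1=1$, and the blocks are segments of lengths $1$, $3$ and $m\geq5$.

Take $L_2$ to be the component giving the longest block. The other two blocks form a box, so Lemmas~\ref{lem:box} and~\ref{lem:upper} apply. Choose an upper $s$, of length $n$, with $\kappa=\kappa(s)\geq m/2+n$. Let $L'$ be the central component with $m'=k(L')-k(L_1)=\pm1$. Then $W(s,L')$ is centered at $\kappa+(m'-m)/2$, which lies in $[0,\kappa]$. This again contradicts the fact that $J_1$ is an interval of $C$.
\end{proof}

\subsection{Rational components with $a=\pm1$}

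\begin{lemma}\label{lem:shortrational}
No rational component with $a=\pm1$ is short.
\end{lemma}
\begin{proof}
Let $L'\subset\Gamma_2$ be short with $a(L')=1$. Then $W(L_1,L')$ is a single generator of height $1$.

Suppose first that $\Gamma_1$ has a special component $s$. The segments $W(s,L')$, $W(s,L_2)$ and $W(s,\bar L')$ have no heights in common. Indeed, an overlap at height $\pm1$ gives $r(\pm1)\geq3$, an overlap at height $0$ gives $r(0)\geq4$ by conjugation, and outer overlaps are impossible. By Lemma~\ref{lem:blocks}(3), $s$ is coherent and $|k(L')-k(L_2)|\geq6$.

Let $D_1$ be the distance from $L_1$ to the slope of $s$. Since $L_1$ is adjacent to $L'$, the rank of $W_0$ is at least $6D_1-1$. If $D_1=1$, then $W_0$ is a segment of length at least $5$. Otherwise its rank is at least $17$. In both cases $e_2\in W_0$, so $z_1=e_1$ and $r(0)=3$. The blocks $W_0$, $W(L_1,L')$ and $W(L_1,\bar L')$ exhaust the heights $\pm1$. Also $W_0$ has rank one at heights $1$ and $2$, and hence at height $0$ by Lemma~\ref{lem:blocks}(1).

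Each of the other two generators of height $0$ is therefore a block by itself, formed by two rational components. By Lemma~\ref{lem:central}, $\Gamma_1$ has a rational component $L$ with $a=a(L)>0$. The blocks $W(L,L_2)$ and $W(L,\bar L')$ contain generators of heights $a$ and $a-1$. As height $1$ is exhausted, $a\geq3$. The first of these generators is in $J_1$ and the second is not, contradicting Corollary~\ref{cor:convex}(2).

So all components of $\Gamma_1$ are rational. If $L\subset\Gamma_1$ has $a(L)\geq1$, then $W(L,L')$ contains the outer generator of height $a(L)+1$. Hence $W(L,L_2)$ is a single generator. Choose $L$ with $a=a(L)$ maximal; by detection and Lemma~\ref{lem:central}, $a\geq1$.

If $a\geq2$, then $W(L,L_2)$ is the unique top generator of $J_1$. By Lemma~\ref{lem:bv}, $J_1$ has a generator of height $a-1$. So does $W(L,\bar L')$, and so does $W(L_1,L')$ when $a=2$. This contradicts (F1).

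Thus $a=1$ and $L$ is short. By symmetry, $\Gamma_2$ also consists of rational components with $|a|\leq1$. Since $r(1)\leq2$, we have $\Gamma_1=\{L_1,L,\bar L\}$ and $\Gamma_2=\{L_2,L',\bar L'\}$. By (F1), the blocks $W_0$ and $W(L,\bar L')$ are single generators as well. So each of $L_1,L$ is adjacent to each of $L_2,L'$. By detection, each of these two pairs consists of distinct slopes in the same class. This contradicts Observation~\ref{obs:farey}.
\end{proof}

\section{The remaining components}\label{sec:long}

We now know that each $J_i\smallsetminus W_0$ is non-empty, and that each of its blocks contains an outer generator.

\subsection{The case $z_1=e_1$}
Take the lowest generator $z$ of height at least $2$ in $(J_1\cup J_2)\smallsetminus W_0$, and say $z\in J_1$. Then $J_2$ has a generator above $z$ but does not contain $z$. This contradicts Corollary~\ref{cor:convex}(2).

\subsection{The case $z_1\neq e_1$}
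By (F3), $e_2\notin H$. So a block of $J_1$ or $J_2$ that contains $e_{-1}$, $e_0$ or $e_1$ has no outer generator, and must be $W_0$. Hence $J_i$ consists of $W_0$, a non-empty set $Z_i\subset\{z_1,\dots,z_k\}$, and the reflection of $Z_i$. The sets $Z_1$ and $Z_2$ are disjoint.

\begin{lemma}\label{lem:runs}
The set $H$ has Type B, and $W_0=\{e_{-1},e_0,e_1\}$. Up to exchanging the tangles, $Z_1=\{z_1,z_2\}$ with $z_2=z_1+(1,1)$, and $Z_2=\{z_3,\dots,z_l\}$ with $z_3>e_1$.
\end{lemma}
\begin{proof}
Divide $Z_i$ into maximal runs of consecutive $z_j$. The top generator of $J_i$ is outer and is not $e_2$. By Lemma~\ref{lem:bv}, the top run has at least two elements, and its last two differ by $(1,1)$.

No run is linked to another run of $Z_i$, or to the reflection of any $z_j$. By Lemma~\ref{lem:isolated}, each run is linked to $W_0$. We have $y(z_j)\geq2$, with equality only for $z_1=(0,2)$, which is not comparable to $e_1$. So the link is in the $x$-coordinate, and each run contains a generator with $x\leq2$.

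In Type A we have $x(z_j)\geq j$. The top runs of $Z_1$ and $Z_2$ are disjoint and have at least two elements each, so they cannot both meet $\{z_1,z_2\}$. In Type B we have $x(z_j)\geq j-1$. The top runs must then be $\{z_1,z_2\}$ and $\{z_3,\dots,z_l\}$, and there are no other runs. Finally, $z_3$ must be linked to $W_0$, so $x(z_3)=2$ and $e_1\in W_0$.
\end{proof}

In particular, every block other than $W_0$ lies in the chain $C$.

\begin{lemma}
The component $L_i$ is the only rational component of $\Gamma_i$.
\end{lemma}
\begin{proof}
Let $L\subset\Gamma_1$ be rational with $a(L)>0$. Then $W(L,L_2)$ is $\{z_1\}$ or $\{z_2\}$. The column of $L$ is an interval of $C$, symmetric about this block and strictly larger. So it contains both $z_1$ and $z_2$, although it meets $J_1$ only in $W(L,L_2)$.

Let $L'\subset\Gamma_2$ be rational with $a(L')>0$. In the same way, its row contains the generator of $C$ just below $W(L_1,L')$. That generator is $z_2\in J_1$, or it lies in $J_2\smallsetminus W(L_1,L')$. Both are impossible.
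\end{proof}

So both multicurves have special components, and we are in the setting of \eqref{eq:pieces} with $m=3$. We have $\Gamma_1=\{L_1,s,\bar s\}$, where $s$ is upper of length one and $\kappa(s)=\pm(b+\frac12)$. The column $J_2$ is a chain. By Lemma~\ref{lem:upper}, $\Gamma_2$ has an upper component $s'$, of length $n'$, whose block with $L_1$ lies in $Z_2$. Put $\kappa'=\kappa(s')$, and let $h$ be the height of $z_l$. Then
\[
\kappa'-n'+\tfrac12\geq b+2\qquad\text{and}\qquad \kappa'+n'-\tfrac12\leq h .
\]
The lower piece of $W(s,s')$ is centered at $\kappa(s)+\kappa'-\frac32-n'$. It must lie outside $[-h,h]$, because $J_1\cup J_2$ exhausts those heights. If $\kappa(s)<0$, its center lies in $[-\frac12,\kappa']$, which is impossible. So $\kappa(s)=b+\frac12$, and $\kappa'+b-1-n'>h$. It follows that $b\geq3$.

Now apply Observation~\ref{obs:twist} to $J_1$. It produces the knot set
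\[
\{(0,2b),\ (-1,2b-1)\}\ \cup\ \{e_0\}\ \cup\ \{(1-2b,1),\ (-2b,0)\}.
\]
The first two generators are not comparable to $e_0$. They exceed the last two by at least $2b-2\geq4$ in both coordinates. This contradicts Lemma~\ref{lem:isolated}, and finishes the proof of Theorem~\ref{thm:almost}.

\section{A sharp example}

Let $T$ be the tangle formed by the first two twist regions of the positive diagram of $(-2,3,q)$. Regard it as a two-string link, so that $(-2,3,q)$ is the closure of $T\beta^q$, where $\beta$ is a positive half twist. The multicurve $\HFT(T)$ consists of the rational curve of $\beta^{-2}$ and a pair of special curves of length one, whose slope is the coherent slope about which $\beta$ twists \cite{Z1,Z2}.

Let $K$ be the closure of $T\,T\beta^5$. By detection, the sphere separating $T$ from $T\beta^5$ is essential. The next lemma completes the proof of Theorem~\ref{thm:main}.

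\begin{lemma}
For large $N$, $\dim\hf(S^3_N(K))\leq N+4$.
\end{lemma}
\begin{proof}
Here $m=1$, and $J_1$ and $J_2$ both compute $\hfk$ of $(-2,3,3)=T(3,4)$. Each consists of $e_0$, $(1,3)$, $(2,4)$ and their reflections. Replacing $\beta^5$ by $\beta^3$ changes $m$ to $-1$, and changes this knot to $T(2,5)$, whose generators are $e_{-2},\dots,e_2$. So the blocks of positive height come from upper components $s$ and $s'$, with $\kappa(s)=\kappa(s')=\frac52$. By \eqref{eq:pieces}, the pieces of $W(s,s')$ are centered at $\frac{11}2$ and $\frac72$.

Give the special curves angle $0$, and take $0<\theta'(L_2)<\theta(L_1)<1$. The right side of \eqref{eq:delta} is then $0$, $-1$, $-1$ on $W(s,L_2)$, $W(L_1,s')$, $W_0$ respectively. The last value becomes $0$ when $m=-1$, so comparing $T(3,4)$ with $T(2,5)$ shows that the overall sign in \eqref{eq:delta} is positive. On $W(s,s')$ the value is $0$ where $s$ descends across its row, which gives the higher piece, and it is $-1$ on the lower piece. Hence
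\[
\delta(W(s,s'))+\delta(W_0)-\delta(W(s,L_2))-\delta(W(L_1,s'))
\]
is $0$ on the higher piece and $-1$ on the lower. This combination does not depend on the chosen lifts of the angles. So $\hfk(K)$ consists of $e_0$, the generators
\[
(4,8),\quad(3,7),\quad(3,5),\quad(2,4)\text{ three times},\quad(1,3)\text{ twice},
\]
and their reflections.

The knot $K$ is positive, so $\tau(K)=g(K)=6$ \cite{Liv}. The $x$-coordinates now determine the vertical arrows in a vertically simplified basis. In terms of heights they are
\[
5\to3,\quad4\to3,\quad3\to2,\quad2\to0,\quad-2\to-3\text{ (twice)},\quad-3\to-4,\quad-5\to-6 .
\]
Write $\mathcal C=CFK^\infty(K)$. Let $f_u=\dim H_*(\mathcal C\{i=0,j\leq u\})$ and $p_u=f_u+f_{-u-1}$. For $u=0,\dots,5$ we find $p_u=1,1,3,3,1,1$.

The complex $\hat A_u=\mathcal C\{\max(i,j-u)=0\}$ has the subcomplex $\mathcal C\{i<0,j=u\}$ and also the subcomplex $\mathcal C\{i=0,j<u\}$. The two resulting exact sequences and the symmetry of $\mathcal C$ give $\dim H_*(\hat A_u)\leq\min(p_u,p_{u-1})$. So this dimension is at most $3$ for $u=\pm3$, and is $1$ otherwise. The lemma follows from the large surgery formula \cite{OS:knot}.
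\end{proof}

\section{Arborescent knots}

We now prove Theorem~\ref{thm:arb}. Each listed knot has $\df\leq2$ \cite{LM,BS,Bin}, and so has a surgery of the required kind.

Conversely, such a surgery forces $\df(K)\leq2$, so $K$ has no essential Conway sphere by Theorem~\ref{thm:main}. A prime arborescent knot with no essential Conway sphere is a Montesinos knot with at most three rational tangles \cite{BoS,Wu}. The case $\df(K)=0$ is treated in \cite{LM,BM}, and the case of genus one in \cite{BS}. So we may assume that $K$ is an almost $L$-space knot of genus $g\geq2$.

Then $K$ is fibered and strongly quasipositive, so it supports the tight contact structure \cite{Hed}. The only two-bridge knots with this property are the torus knots $T(2,2n+1)$. By \cite[Theorem 2]{BM}, the remaining candidates form the two families below.

Write $\Delta_K=\sum a_jt^j$, normalized so that $\Delta_K(1)=1$. Since $\tau(K)=g$, we have $a_g=1$. By (F1),
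\begin{equation}\label{eq:coeff}
|a_j|\leq1\text{ for }j\geq2,\qquad|a_1|\leq2,\qquad\det(K)\leq2g+5 .
\end{equation}
By Lemma~\ref{lem:bv} and (F1), $a_{g-1}=-1$ if $g\geq3$, and $a_1\leq0$ if $g=2$.

\subsection{Odd type}
Here $K=M\big(\frac{-d_1}{2d_1+1},\frac{-d_2}{2d_2+1},\frac{-d_3}{2d_3+1}\,\big|\,1\big)$, with $1\leq d_1\leq d_2\leq d_3$. The formulas in \cite{BM} give
\[
2g=d_1+d_2+d_3,\qquad\det(K)=4d_1d_2d_3-2g-1 .
\]
So \eqref{eq:coeff} requires $2d_1d_2d_3\leq d_1+d_2+d_3+3$. As $d_1+d_2+d_3$ is even, the only solutions are $(1,1,2)$ and $(1,1,4)$.

In the first case $g=2$ and $\det(K)=|1-4a_1|=3$, so $a_1=1$. In the second case $g=3$ and $\det(K)=|3+4a_1|=9$, so $a_1=-3$. Both are excluded.

\subsection{Even type}
Here $K=(p,q,r,-1)$, with $p\geq2$ even and $r\geq q\geq3$ odd. By \cite{Hir}, $\Delta_K(-t)$ is, up to a unit,
\[
Q(t)=(t-2)[p][q][r]+[p][q]+[p][r]+[q][r].
\]
So $2g=p+q+r-2$. Expanding gives
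\[
(1-t)^3Q=1-2t+t^{p+1}+t^{q+1}+t^{r+1}-t^{p+q}-t^{p+r}-t^{q+r}+(2-t)t^{p+q+r}.
\]

If $p\geq4$, then $Q=1+t-2t^3+\cdots$, so $|a_{g-3}|=2$. By \eqref{eq:coeff}, $g\leq4$, and $K=(-1,3,3,4)$.

If $p=2$, then $K=(-2,q,r)$. For $q=3$ this is an $L$-space knot. For $q\geq5$ we have $Q=1+t-t^3-2t^4+\cdots$, so $|a_{g-4}|=2$. Hence $g\leq5$, and $K=(-2,5,5)$.

No other cases remain, and Theorem~\ref{thm:arb} follows.

\end{document}
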